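\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[bookmarks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Haus}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ENT}{{\mathrm{ENT}}}
\newcommand{\n}{{\mathbf n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof that entropy productions are rectifiable for supercritical
solutions of the 2D eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m$ be a divergence-free unit vector field in a planar domain, with Besov
regularity $B^{1/p}_{p,\infty}$ for some $1\leq p<3$. Lamy and Marconi proved,
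by means of a Lagrangian representation, that the productions $\dv\Phi(m)$ of
odd entropies are concentrated on the jump set of $m$. We give an elementary
proof, valid for all $C^{1,1}$ entropies. It consists in testing the classical
commutator identity with a cut-off function which removes the points where the
local variance of $m$ is large. Neither a kinetic formulation nor
characteristic curves are needed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded open set. This note concerns measurable
maps $m\colon\Omega\to\R^2$ which solve the eikonal equation in the weak sense,
\begin{align}\label{eq:eik}
|m|=1\ \text{ a.e.},\qquad \dv m=0\ \text{ in }\mathcal D'(\Omega).
\end{align}
Their singularities are detected by the entropies of \cite{DKMO}, which we take
in the class
\begin{align*}
\ENT=\Big\{\Phi\in C^{1,1}(\Sph^1;\R^2)\colon
e^{i\theta}\cdot\frac{d}{d\theta}\Phi(e^{i\theta})=0
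\text{ for all }\theta\in\R\Big\}.
\end{align*}
The entropy production $\dv\Phi(m)$ vanishes where $m$ is smooth. Motivated by
the Aviles--Giga energy \cite{AG}, one considers solutions for which these
distributions are measures, and for which their least upper bound
\begin{align*}
\nu=\bigvee_{\Phi\in\ENT,\ \|\Phi\|_{C^{1,1}}\leq 1}|\dv\Phi(m)|
\end{align*}
is finite. The jump set of such a solution is the Borel set
\begin{align}\label{eq:J}
J_m=\Big\{x\in\Omega\colon\limsup_{r\to0}\frac{\nu(B_r(x))}{r}>0\Big\}.
\end{align}
By the structure theorem of De Lellis and Otto \cite{DO}, in the formulation
used in \cite[\S1]{LM}, the set $J_m$ is countably $\Haus^1$-rectifiable and
$m$ has one-sided traces along it. That is, if $\n$ is a unit normal field to
$J_m$, then for $\Haus^1$-a.e.\ $x\in J_m$ there are $m^\pm(x)\in\Sph^1$ such
that
\begin{align}\label{eq:traces}
m(x+r\,\cdot)\to m^\pm(x)\quad\text{in }L^1\big(B_1\cap\{\pm z\cdot\n(x)>0\}\big)
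\text{ as }r\to0.
\end{align}
That theorem does not exclude that part of the entropy production lies outside
$J_m$. The concentration conjecture states that this does not happen.

Ghiraldin and Lamy \cite{GL} showed that the entropy productions are locally
finite measures exactly when $m$ belongs locally to $B^{1/3}_{3,\infty}$. Here,
for $p\geq1$, we say that a bounded map $m$ belongs to
$B^{1/p}_{p,\infty}(\Omega)$ if
\begin{align}\label{eq:besov}
M_p=\sup_{h\neq0}\frac1{|h|}\int_{\Omega\cap(\Omega-h)}|m(x+h)-m(x)|^p\,dx<\infty.
\end{align}
Since $|m|=1$, we have $M_q\leq 2^{q-p}M_p$ for $q\geq p$, so this condition
gets stronger as $p$ decreases. Our purpose is to give a short proof of
concentration in the supercritical range $p<3$.

\begin{thm}\label{t:main}
Let $\Omega\subset\R^2$ be bounded and open, let $1\leq p<3$, and let
$m\in B^{1/p}_{p,\infty}(\Omega)$ solve \eqref{eq:eik}. Then $\nu$ is finite,
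and every $\Phi\in\ENT$ satisfies
\begin{align*}
\dv\Phi(m)=\n\cdot\big(\Phi(m^+)-\Phi(m^-)\big)\,\Haus^1\llcorner J_m.
\end{align*}
\end{thm}

For entropies which are odd up to a constant, this is the main theorem of Lamy
and Marconi \cite{LM}. Their proof rests on the Lagrangian representation and
the description of the minimal kinetic measure from \cite{Mar}, and on a
Littlewood--Paley estimate for entropies bounded in $C^{1,\alpha}$. Tan, Wang
and Wu \cite{TWW} have since obtained concentration for all entropies, including
in the critical case $p=3$. They identify the direction of a hypothetical
diffuse part, and exclude it by comparing two families of curves given by
Smirnov's decomposition of normal currents. The statement of
Theorem~\ref{t:main} is therefore known, and our contribution is its proof. It
uses none of these tools, but it does not reach $p=3$. We need \cite{DO} only
for the rectifiability and the traces recalled above, which give a meaning to
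the right-hand side of the formula.

\medskip

The idea is the following. Let $m_\e$ be a mollification of $m$, so that
$w_\e=1-|m_\e|^2$ is the variance of $m$ at scale $\e$. The mollified entropy
production has the form
\begin{align*}
\dv F_\e+G_\e,\qquad |F_\e|\lesssim w_\e,\qquad |G_\e|\lesssim w_\e^{3/2}/\e.
\end{align*}
The region $\{w_\e<\delta\}$ contributes $O(\delta^{(3-p)/2})$ to the integral
of $|G_\e|$. The remaining region is covered by $O(1/\e)$ discs of radius $\e$,
and we remove it from the test function with a cut-off of width $K\e$. Because
$F_\e$ is quadratic in the oscillation of $m$, the error this creates is
$O(K^{-1/3})$. What has been removed lies in $O(1/\e)$ discs of radius
$O(K\e)$, and by the very definition of $J_m$ such discs carry no mass outside
$J_m$ in the limit $\e\to0$. It remains to let $K\to\infty$, and then
$\delta\to0$.

The decomposition above comes from an identity of \cite{DKMO} and from
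commutator estimates in the spirit of \cite{CET}, applied to \eqref{eq:eik} in
\cite{DI,GL}. The gain of a power of $\delta$ on small oscillations is the
guiding idea of \cite{LM}. For the Euler equations, a similar decomposition is
combined with cut-off functions in \cite{DDII} to bound from below the dimension
of the dissipation. That large increments contribute only on the jump set is
also shown in \cite[\S2.1]{TWW}, from an interaction identity and the vanishing
mean oscillation of $m$ outside that set. The step which appears to be new is
the counting and cut-off argument of Section~\ref{s:rectif}.

\section{Entropy productions and local variance}\label{s:variance}

We fix an even function $\psi\in C_c^\infty(B_1)$ with $\int\psi^2=1$, and set
$\rho=\psi^2$ and $\rho_\e=\e^{-2}\rho(\cdot/\e)$. If $f$ is a function or a
measure on $\Omega$, then $f_\e=f*\rho_\e$ is smooth in
$\Omega_\e=\{x\in\Omega\colon\dist(x,\partial\Omega)>\e\}$. The notation
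$\lesssim$ stands for an inequality up to an absolute multiplicative constant.
Since $|m|=1$, the local variance of $m$ is
\begin{align}\label{eq:w}
w_\e(x)=\int|m(x-h)-m_\e(x)|^2\rho_\e(h)\,dh=1-|m_\e(x)|^2\in[0,1].
\end{align}
This section contains the standard estimates of entropy productions in terms of
$w_\e$; compare \cite[Proposition~3.10]{GL}.

\begin{prop}\label{p:decomp}
Let $m\in B^{1/p}_{p,\infty}(\Omega)$ solve \eqref{eq:eik}, with $2\leq p\leq3$.
Then $\nu(\Omega)\lesssim M_p$. Moreover, if $\Phi\in\ENT$ and
$\|\Phi\|_{C^{1,1}}\leq1$, we can write
\begin{align}\label{eq:decomp}
(\dv\Phi(m))_\e=\dv F_\e+G_\e\quad\text{in }\Omega_\e,
\qquad |F_\e|\lesssim w_\e,\quad |G_\e|\lesssim\frac{w_\e^{3/2}}{\e}.
\end{align}
\end{prop}

We first record the properties of $w_\e$ that will be used.

\begin{lem}\label{l:variance}
Under the assumptions of Proposition~\ref{p:decomp}, we have
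\begin{align}
&|\nabla m_\e|\lesssim\frac{w_\e^{1/2}}{\e}
\quad\text{and}\quad|\nabla w_\e|\lesssim\frac1\e\quad\text{in }\Omega_\e,
\label{eq:grad}\\
&\int_{\Omega_\e}w_\e^{3/2}\,dx\leq\int_{\Omega_\e}w_\e^{p/2}\,dx\leq M_p\,\e.
\label{eq:int}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:variance}]
As $\nabla\rho=2\psi\nabla\psi$ has zero integral,
\begin{align*}
\nabla m_\e(x)=\frac2\e\int\big(m(x-\e z)-m_\e(x)\big)\psi(z)\otimes\nabla\psi(z)\,dz.
\end{align*}
The Cauchy--Schwarz inequality gives the first bound in \eqref{eq:grad}, and the
second follows from $|\nabla w_\e|\leq2|\nabla m_\e|$. The integral in
\eqref{eq:w} does not decrease if the mean $m_\e(x)$ is replaced by $m(x)$, so
Jensen's inequality yields
\begin{align*}
w_\e(x)^{p/2}\leq\int|m(x-h)-m(x)|^p\rho_\e(h)\,dh.
\end{align*}
Integrating over $\Omega_\e$, and recalling that $w_\e\leq1$, we get
\eqref{eq:int}.
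\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decomp}]
By the definition of an entropy,
$\frac d{d\theta}\Phi(e^{i\theta})=\lambda(\theta)ie^{i\theta}$ for some
Lipschitz function $\lambda$. Fix once and for all
$\eta\in C_c^\infty(0,\infty)$ with $\eta(1)=1$, and define on $\R^2$
\begin{align*}
\widehat\Phi(re^{i\theta})=\eta(r)\Phi(e^{i\theta}),\qquad
\Psi(re^{i\theta})=\frac{\eta(r)}{2r^2}\lambda(\theta)e^{i\theta}
-\frac{\eta'(r)}{2r}\Phi(e^{i\theta}).
\end{align*}
These maps vanish near the origin, and
$\|\widehat\Phi\|_{C^{1,1}}+\|\Psi\|_{C^{0,1}}\lesssim1$. Where $m_\e\neq0$ we
write locally $m_\e=re^{i\theta}$. The equation $\dv m_\e=0$ becomes
$r\,ie^{i\theta}\cdot\nabla\theta=-e^{i\theta}\cdot\nabla r$, and
$\nabla w_\e=-2r\nabla r$. Hence
\begin{align*}
\dv\widehat\Phi(m_\e)
=\eta'(r)\Phi(e^{i\theta})\cdot\nabla r
+\eta(r)\lambda(\theta)\,ie^{i\theta}\cdot\nabla\theta
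=\Psi(m_\e)\cdot\nabla w_\e.
\end{align*}
Near the zeros of $m_\e$, both ends of this identity vanish. Thus the equality in
\eqref{eq:decomp} holds with
\begin{align*}
F_\e=(\Phi(m))_\e-\widehat\Phi(m_\e)+w_\e\Psi(m_\e),\qquad
G_\e=-w_\e\dv[\Psi(m_\e)].
\end{align*}
The bound on $G_\e$ follows from \eqref{eq:grad}. To bound $F_\e$, expand
$\widehat\Phi(m(x-h))$ to first order around $m_\e(x)$ and integrate against
$\rho_\e(h)\,dh$. The linear term has zero average, which leaves
$|(\Phi(m))_\e-\widehat\Phi(m_\e)|\lesssim w_\e$.

Finally, by \eqref{eq:int}, the measures
$\e^{-1}w_\e^{3/2}\mathbf 1_{\Omega_\e}\,dx$ converge weakly-$*$, along some
sequence $\e\to0$, to a measure $\kappa$ with $\kappa(\Omega)\leq M_p$. Also,
\begin{align}\label{eq:F}
\|F_\e\|_{L^{3/2}(\Omega_\e)}\lesssim(M_p\,\e)^{2/3}\to0.
\end{align}
Passing to the limit in \eqref{eq:decomp} gives
$|\langle\dv\Phi(m),\varphi\rangle|\lesssim\int|\varphi|\,d\kappa$ for all
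$\varphi\in C_c^1(\Omega)$. So $\dv\Phi(m)$ is a measure with
$|\dv\Phi(m)|\lesssim\kappa$. Since $\kappa$ does not depend on $\Phi$, we
conclude that $\nu\lesssim\kappa$.
\end{proof}

\section{Rectifiability}\label{s:rectif}

The heart of the matter is the next bound on the entropy production outside the
jump set.

\begin{prop}\label{p:diffuse}
Let $m\in B^{1/p}_{p,\infty}(\Omega)$ solve \eqref{eq:eik}, with $2\leq p<3$,
and let $\Phi\in\ENT$ with $\|\Phi\|_{C^{1,1}}\leq1$. For all $\delta\in(0,1)$
and $K\geq1$,
\begin{align*}
|\dv\Phi(m)|(\Omega\setminus J_m)
\lesssim M_p\big(\delta^{(3-p)/2}+\delta^{-7/6}K^{-1/3}\big).
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Increasing $p$ if necessary, we may suppose that $2\leq p<3$, and by linearity
that $\|\Phi\|_{C^{1,1}}\leq1$. The measure $\nu$ is finite by
Proposition~\ref{p:decomp}. Sending $K\to\infty$ and then $\delta\to0$ in
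Proposition~\ref{p:diffuse}, we find that $\dv\Phi(m)$ is concentrated on $J_m$.
This set is rectifiable and $\Phi(m)$ has the traces $\Phi(m^\pm)$ along it, by
\eqref{eq:traces}. The density of $\dv\Phi(m)$ on $J_m$ is then given by the
usual jump formula, Lemma~\ref{l:jump} below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diffuse}]
Write $\mu=\dv\Phi(m)$, so that $|\mu|\leq\nu$, and extend these finite measures
by zero outside $\Omega$. Fix $\varphi\in C_c^1(\Omega)$ with $|\varphi|\leq1$,
and let $\e$ be so small that $\supp\varphi\subset\Omega_{2\e}$. The parameters
$\delta$ and $K$ stay fixed throughout.

\medskip
\noindent\emph{Step 1: counting the discs of large variance.}
Let
\begin{align*}
X_\e=\{x\in\supp\varphi\colon w_\e(x)\geq\delta\},
\end{align*}
and choose a maximal family of points $x_1,\ldots,x_{N_\e}\in X_\e$ with mutual
distances at least $\e$. The discs $B_\e(x_j)$ cover $X_\e$ and are contained in
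$\Omega_\e$. By \eqref{eq:grad}, there is an absolute constant $c\in(0,1/2)$ such
that $w_\e\geq\delta/2$ on each of the disjoint discs $B_{c\delta\e}(x_j)$. Then
\eqref{eq:int} gives $N_\e(\delta\e)^2\delta^{3/2}\lesssim M_p\,\e$, that is,
\begin{align}\label{eq:count}
N_\e\,\e\lesssim M_p\,\delta^{-7/2}.
\end{align}

\noindent\emph{Step 2: the enlarged discs carry little mass outside $J_m$.}
We claim that
\begin{align}\label{eq:U}
\lim_{\e\to0}\nu(U_\e\setminus J_m)=0,\qquad
\text{where }U_\e=\bigcup_{j=1}^{N_\e}B_{3K\e}(x_j).
\end{align}
Given $\tau>0$, let $E_\e=\{x\in\Omega\colon\nu(B_{6K\e}(x))\leq\tau\e\}$. If a
disc $B_{3K\e}(x_j)$ contains a point $x\in E_\e$, then it is contained in
$B_{6K\e}(x)$ and its $\nu$-measure is at most $\tau\e$. Therefore
\begin{align*}
\nu(U_\e\setminus J_m)\leq\tau N_\e\,\e+\nu\big(\Omega\setminus(J_m\cup E_\e)\big).
\end{align*}
By \eqref{eq:J}, each point of $\Omega\setminus J_m$ belongs to $E_\e$ for all
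small enough $\e$, so the last term tends to zero by dominated convergence. The
claim follows from \eqref{eq:count}, since $\tau$ is arbitrary.

\medskip
\noindent\emph{Step 3: cutting off.}
Define
\begin{align*}
\chi_\e(x)=\Big(1-\frac{\dist(x,X_\e)}{K\e}\Big)_+,
\end{align*}
with $\chi_\e=0$ if $X_\e$ is empty. This function equals $1$ on $X_\e$, is
$(K\e)^{-1}$-Lipschitz, and vanishes outside the discs $B_{2K\e}(x_j)$. Hence
\begin{align}\label{eq:chi}
\int_{\R^2}|\nabla\chi_\e|^3\,dx\lesssim\frac{N_\e(K\e)^2}{(K\e)^3}
\lesssim\frac{M_p\,\delta^{-7/2}}{K\e^2}.
\end{align}
Testing \eqref{eq:decomp} with $(1-\chi_\e)\varphi$, which is Lipschitz and
compactly supported in $\Omega_\e$, we obtain
\begin{align*}
\int\varphi\,\mu_\e\,dx
&=\int\chi_\e\varphi\,\mu_\e\,dx+\int(1-\chi_\e)\varphi\,G_\e\,dx\\
&\quad+\int\varphi\,F_\e\cdot\nabla\chi_\e\,dx
-\int(1-\chi_\e)F_\e\cdot\nabla\varphi\,dx\\
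&=:I_1+I_2+I_3+I_4.
\end{align*}
We have $I_1=\int(\chi_\e\varphi)*\rho_\e\,d\mu$, where the integrand has modulus
at most $1$ and vanishes outside $U_\e$. So, by \eqref{eq:U},
\begin{align*}
|I_1|\leq|\mu|(U_\e)\leq|\mu|(J_m)+o(1)\quad\text{as }\e\to0.
\end{align*}
Wherever $(1-\chi_\e)\varphi\neq0$ we have $w_\e<\delta$, and \eqref{eq:int}
yields
\begin{align*}
|I_2|\lesssim\frac{\delta^{(3-p)/2}}{\e}\int_{\Omega_\e}w_\e^{p/2}\,dx
\leq M_p\,\delta^{(3-p)/2}.
\end{align*}
By H\"older's inequality, \eqref{eq:F} and \eqref{eq:chi},
\begin{align*}
|I_3|\lesssim(M_p\,\e)^{2/3}\Big(\frac{M_p\,\delta^{-7/2}}{K\e^2}\Big)^{1/3}
=M_p\,\delta^{-7/6}K^{-1/3}.
\end{align*}
Lastly, $I_4\to0$ by \eqref{eq:F}. In the limit $\e\to0$ we get, with an absolute
constant $C$,
\begin{align*}
\int\varphi\,d\mu\leq|\mu|(J_m)
+CM_p\big(\delta^{(3-p)/2}+\delta^{-7/6}K^{-1/3}\big).
\end{align*}
The supremum of the left-hand side over all admissible $\varphi$ is
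$|\mu|(\Omega)$. Subtracting the finite quantity $|\mu|(J_m)$ finishes the proof.
\end{proof}

The jump formula used above is a classical fact about bounded fields whose
divergence is a measure, see for instance \cite{ACM}. We include a proof for
completeness.

\begin{lem}\label{l:jump}
Let $V\in L^\infty(\Omega;\R^2)$ be such that $\mu=\dv V$ is a finite measure.
Let $J\subset\Omega$ be a countably $\Haus^1$-rectifiable Borel set with unit
normal $\n$, along which $V$ has traces $V^\pm$ in the sense of
\eqref{eq:traces} at $\Haus^1$-a.e.\ point. Then
$\mu\llcorner J=\n\cdot(V^+-V^-)\,\Haus^1\llcorner J$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:jump}]
Let first $Z\subset\Omega$ be compact with $\Haus^1(Z)=0$. For small $\tau>0$,
cover $Z$ by finitely many discs $B_{r_j}(z_j)$ with $z_j\in Z$ and
$\sum r_j\leq\tau$, and let
$\zeta_\tau(x)=\min\{1,\max_j(2-|x-z_j|/r_j)_+\}$. Then
$\zeta_\tau\to\mathbf 1_Z$ pointwise as $\tau\to0$, and
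$\|\nabla\zeta_\tau\|_{L^1}\lesssim\tau$. So
$\mu(Z)=-\lim\int V\cdot\nabla\zeta_\tau\,dx=0$. By the Hahn decomposition and
inner regularity, $|\mu|\ll\Haus^1$.

It is therefore enough to prove the formula on a Borel set $Z\subset J$ contained
in a $C^1$ arc $\Gamma$ of finite length. We can write
$\mu\llcorner Z=g\,\Haus^1\llcorner\Gamma$ with $g\in L^1(\Gamma)$. At
$\Haus^1$-a.e.\ $x\in Z$ the traces exist, $\n(x)$ is normal to $\Gamma$, $x$ is
a Lebesgue point of $g$, and $|\mu|(B_r(x)\setminus Z)=o(r)$. The last property
holds because a Radon measure which vanishes on a Borel set has zero
$1$-dimensional density at $\Haus^1$-a.e.\ point of that set
\cite[Theorem~2.56]{AFP}. For such a point $x$ and $\zeta\in C_c^1(B_1)$, we let
$r\to0$ in
\begin{align*}
\frac1r\int\zeta\Big(\frac{y-x}{r}\Big)\,d\mu(y)
=-\int V(x+rz)\cdot\nabla\zeta(z)\,dz.
\end{align*}
With $L=\{z\cdot\n(x)=0\}$, the left-hand side tends to
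$g(x)\int_L\zeta\,d\Haus^1$. By the divergence theorem in the two half-planes,
the right-hand side tends to
$\n(x)\cdot(V^+(x)-V^-(x))\int_L\zeta\,d\Haus^1$. Thus $g=\n\cdot(V^+-V^-)$ at
$\Haus^1$-a.e.\ point of $Z$.
\end{proof}

\end{document}
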